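\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fn}{\mathfrak{n}}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\dv}{div}

\title{Standard conic bundles from diagonal forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Sarkisov and Oesinghaus that, granted resolution of singularities, every conic bundle over a perfect field of characteristic other than $2$ has a standard model. The model is written down from a diagonal equation of the generic fiber. The only resolution needed is an embedded resolution of one divisor on the base, and the argument works over regular schemes on which $2$ is invertible.
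\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{section_intro}

A fibration in conics has many birational models. For questions of rationality one wants a model with nonsingular total space and with as few, and as mild, degenerate fibers as possible; see \cite{Prokhorov} for a survey.

Let $\pi\colon V\to S$ be a morphism of projective varieties in characteristic other than $2$, with $S$ smooth and with a smooth conic as generic fiber. A \emph{standard model} of $\pi$ is a commutative diagram
\begin{equation}\label{eq_square}
\begin{tikzcd}
\widetilde{V} \arrow[d, "\widetilde{\pi}"] \arrow[r, dashed, "\rho_V"] & V\arrow[d, "\pi"]\\
\widetilde{S} \arrow[r, "\rho_S"] & S
\end{tikzcd}
\end{equation}
in which $\rho_S$ is a projective birational morphism, $\rho_V$ is a birational map, and
\begin{itemize}
\item $\widetilde\pi$ is a flat projective family of plane conics, with $\widetilde V$ and $\widetilde S$ nonsingular;
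\item the discriminant of $\widetilde\pi$ has simple normal crossings;
\item every prime divisor of $\widetilde S$ has irreducible preimage in $\widetilde V$.
\end{itemize}
Sarkisov \cite[Thm.~1.13]{Sarkisov} obtained standard models over algebraically closed fields by classical birational geometry, assuming resolution of singularities. Avilov \cite{Avilov} used the minimal model program to treat threefolds with a finite group action over any field of characteristic $0$. Oesinghaus \cite[\S3]{Oesinghaus} proved the theorem over perfect fields in all dimensions, assuming both embedded resolution of divisors on $S$ and desingularization of Deligne--Mumford stacks of dimension $\dim S$. His proof goes through root stacks, Brauer groups and destackification. Kresch and Tschinkel \cite{KT} use similar methods for Brauer--Severi surface bundles.

In Theorem \ref{thm_main} we reprove the result of Oesinghaus, without the assumption on stacks. The idea is to diagonalize the generic fiber once, over the function field, and to keep these coordinates. Everything is then governed by the parities of the orders of three rational functions. They tell us which loci to blow up, and they yield a conic bundle in the projectivization of a sum of three line bundles. In particular, we never have to extend a vector bundle or an Azumaya algebra across a closed subset, which is the step that calls for desingularization of stacks and destackification in \cite{Oesinghaus}. One linear substitution then makes the model relatively minimal. Apart from the resolution hypothesis, we use only basic properties of regular local rings, flatness and blow-ups.

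The individual operations have precedents. Diagonal conic bundles and the contraction of one half of a reducible vertical divisor are classical; for this background see \cite[\S1]{Sarkisov} and \cite{Prokhorov}. The three divisors of \S\ref{subsection_colors}, and the blow-ups that separate them, are familiar from the theory of $(\bZ/2\bZ)^2$-covers \cite{Catanese, Pardini}. These blow-ups also correspond to Steps 2 and 3 of the proof in \cite{Oesinghaus}, and our final substitution corresponds to Step 4 there. Our point is that, applied to a single global diagonal form, these operations already prove the whole theorem.

\section{Preliminaries}\label{section_prelim}

All schemes are Noetherian and separated, and $2$ is invertible on them. Varieties are integral. In this section $T$ is a regular integral scheme with function field $K$. A reduced divisor on $T$ has \emph{simple normal crossings} if, at each point, the local equations of the components through that point are part of a regular system of parameters.

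\subsection{Conic bundles}\label{subsection_conic}
We use the terminology of \cite{Oesinghaus}.

\begin{definition}
A flat projective morphism $W\to T$ is a \emph{regular conic bundle} if $W$ is regular, every fiber is a plane conic, and the generic fiber is smooth. It is \emph{standard} if, in addition, every prime divisor of $T$ has irreducible preimage.
\end{definition}

Let $q$ be a nondegenerate quadratic form on $K^3$. Suppose that $\cE\subset K^3$ and $\cM\subset K$ are locally free $\cO_T$-submodules of the constant sheaves, of ranks $3$ and $1$, with $q(\cE)\subset\cM$. Then $q$ is a section of $\Sym^2(\cE^\vee)\otimes\cM$, and it defines a closed subscheme
\[
W(\cE,\cM)\subset \Proj\Sym(\cE^\vee).
\]
This scheme is projective over $T$, and its generic fiber is the conic $q=0$. A basis $s_1,s_2,s_3$ of a stalk $\cE_t$ and a generator $\nu$ of $\cM_t$ give the \emph{local equation}
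\[
F=\nu^{-1}q(x_1s_1+x_2s_2+x_3s_3)\in\cO_{T,t}[x_1,x_2,x_3].
\]
The \emph{discriminant} is the divisor defined locally by $\det F$. Over its complement, $W(\cE,\cM)\to T$ is smooth.

\begin{lemma}\label{lemma_regular}
Let $R$ be a regular local ring and $f_1,f_2,f_3\in R$. Suppose that some $f_i$ is a unit, and that those which are not units are part of a regular system of parameters. Then the subscheme $W\subset\bP^2_R$ defined by $F=\sum f_ix_i^2$ is flat over $R$, and is regular at every point of the closed fiber.
\end{lemma}

\begin{proof}
The form $F$ is nonzero on every fiber of $\bP^2_R$, so $W$ is flat. Let $w$ be a point of the closed fiber of $W$. If that fiber is smooth at $w$, then $W$ is smooth over $R$ at $w$, hence regular there.

Otherwise, let $J$ be the set of indices $j$ for which $f_j$ is not a unit. The Jacobian criterion gives $x_i(w)=0$ for $i\notin J$, so $w$ lies in an affine chart $x_{j_0}=1$ with $j_0\in J$. Let $\fn$ be the maximal ideal of the local ring of $\bP^2_R$ at $w$. As $\bP^2_R$ is smooth over $R$, this local ring is regular and the $f_j$ with $j\in J$ are linearly independent in $\fn/\fn^2$. The class of $F$ in $\fn/\fn^2$ is $\sum_{j\in J}x_j(w)^2f_j\neq0$. Hence $W$ is regular at $w$.
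\end{proof}

\subsection{Colors of divisors}\label{subsection_colors}
Fix $a_1,a_2,a_3\in K^\times$, and consider the group
\[
G=(\bZ/2\bZ)^3/\langle(1,1,1)\rangle=\{0,e_1,e_2,e_3\},
\]
where $e_i$ is the class of the $i$-th basis vector. We have $e_i+e_i=0$ and $e_1+e_2+e_3=0$.

\begin{definition}
The \emph{color} of a prime divisor $E\subset T$ with valuation $v_E$ is the class $c(E)\in G$ of $(v_E(a_1),v_E(a_2),v_E(a_3))$. We write $D_i$ for the sum of the prime divisors of color $e_i$, and put $D=D_1+D_2+D_3$.
\end{definition}

So $E$ is a component of $D_i$ exactly when $v_E(a_i)$ differs in parity from both of the other valuations. The divisor $D$ is reduced, and it lies in the union of the supports of the $\dv(a_i)$. By construction the three divisors $\dv(a_i)-D_i$ are congruent modulo $2$. Hence there are divisors $N,A_1,A_2,A_3$, not necessarily effective, with
\begin{equation}\label{eq_div}
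\dv(a_i)=D_i+N+2A_i\qquad(i=1,2,3).
\end{equation}
Whenever we blow up $T$, we keep the functions $a_i$ and define the $D_i$ anew by the same rule.

\begin{lemma}\label{lemma_blowup}
Suppose that $D$ has simple normal crossings. After finitely many blow-ups of $T$ in regular centers, $D$ still has simple normal crossings, the components of each $D_i$ are pairwise disjoint, and $D_1\cap D_2\cap D_3=\emptyset$.
\end{lemma}

\begin{proof}
Let $E_1,\dots,E_m$ be the components of $D$. Call a nonempty subset $I\subset\{1,\dots,m\}$ \emph{bad} if
\[
\sum_{j\in I}c(E_j)=0\qquad\text{and}\qquad Z_I:=\bigcap_{j\in I}E_j\neq\emptyset.
\]
Two components of one color that meet give a bad set, and so do three components of different colors with a common point. It therefore suffices to eliminate all bad sets.

Let $I$ be bad. Then $Z_I$ is regular of pure codimension $|I|\ge2$. Let $\sigma\colon T'\to T$ be its blow-up, with exceptional divisor $Y$ and strict transforms $E_j'$. If $u_j$ is a local equation of $E_j$, then on the chart of the blow-up indexed by $l\in I$ the divisor $Y$ has equation $u_l$, while $E'_j$ has equation $u_j/u_l$ for $j\in I$ and $u_j$ for $j\notin I$. Thus $T'$ is regular, $\sum E_j'$ has simple normal crossings, $\bigcap_{j\in I}E_j'=\emptyset$, and
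\[
\sigma^*E_j=E_j'+Y\quad(j\in I),\qquad \sigma^*E_j=E_j'\quad(j\notin I).
\]

Now pull back \eqref{eq_div}. The common term $\sigma^*N$ and the even terms $2\sigma^*A_i$ contribute nothing to colors, so every component of $Y$ has color $\sum_{j\in I}c(E_j)=0$. Any other prime divisor of $T'$ has the same valuation as its image in $T$, and hence the same color. The new divisor $D$ is therefore $\sum E'_j$, with $c(E'_j)=c(E_j)$. Every set that is bad on $T'$ was bad on $T$, and $I$ is no longer bad. We conclude by induction on the number of bad sets.
\end{proof}

\section{Proof of the main result}\label{section_proof}

We say that \emph{embedded resolution of divisors} holds for a regular integral scheme $S$ if, for every reduced closed subscheme $B\subset S$ of pure codimension $1$, there is a projective birational morphism $T\to S$, with $T$ regular and integral, such that the preimage of $B$ is supported on a simple normal crossing divisor.

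\begin{theorem}\label{thm_main}
Let $S$ be a regular integral scheme on which $2$ is invertible and for which embedded resolution of divisors holds. Let $\pi\colon V\to S$ be a morphism of finite type from an integral scheme, whose generic fiber is a smooth conic. Then $\pi$ fits into a commutative diagram \eqref{eq_square} in which $\widetilde S$ is regular, the morphism $\rho_S$ is projective and birational, the map $\rho_V$ is birational, and $\widetilde\pi$ is a standard conic bundle whose discriminant $\Delta$ has simple normal crossings. Moreover:
\begin{itemize}
\item $\widetilde\pi$ is smooth over $\widetilde S\setminus\Delta$;
\item over the generic point of each component of $\Delta$, the fiber is a singular, reduced and irreducible conic;
\item the singular locus of $\Delta$ is regular, and the fibers over it are double lines.
\end{itemize}
If $S$ is a smooth projective variety over a perfect field, then so are $\widetilde S$ and $\widetilde V$.
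\end{theorem}

\begin{remark}
The last case contains the main theorem of \cite{Oesinghaus}. Embedded resolution of divisors holds for smooth varieties in characteristic $0$ by \cite{Hironaka}, and for regular excellent schemes of dimension at most $3$ by \cite[Cor.~0.4]{CJS}. For these bases the theorem is unconditional.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Let $K$ be the function field of $S$. As $2$ is invertible in $K$, the generic fiber $C$ of $\pi$ is defined by a diagonal form
\[
q=a_1X_1^2+a_2X_2^2+a_3X_3^2,\qquad a_i\in K^\times.
\]

\emph{Step 1. The base.} Let $B\subset S$ be the union of the supports of the $\dv(a_i)$, and let $T\to S$ be an embedded resolution of $B$. The $a_i$ are units away from the preimage of $B$, so the divisor $D$ on $T$ has simple normal crossings. We blow up further until the conclusion of Lemma \ref{lemma_blowup} holds. The resulting scheme, still denoted by $T$, is our $\widetilde S$. It is regular, and it is projective and birational over $S$.

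\medskip
\emph{Step 2. A regular conic bundle.} With $N$ and $A_i$ as in \eqref{eq_div}, put
\[
\cE=\cO_T(A_1)\oplus\cO_T(A_2)\oplus\cO_T(A_3)\subset K^3,\qquad \cM=\cO_T(-N)\subset K.
\]
Let $t\in T$, and let $\alpha_i,\nu\in K^\times$ be local equations of $A_i$ and $N$ at $t$. In terms of the generators $\alpha_i^{-1}$ of the summands of $\cE_t$, the form $\nu^{-1}q$ is
\begin{equation}\label{eq_diagonal}
F=f_1x_1^2+f_2x_2^2+f_3x_3^2,\qquad f_i=\frac{a_i}{\nu\alpha_i^2}.
\end{equation}
By \eqref{eq_div}, $f_i$ is a local equation of $D_i$. In particular $q(\cE)\subset\cM$. By Step 1, the $f_i$ satisfy the hypotheses of Lemma \ref{lemma_regular} at every $t$. Hence $W=W(\cE,\cM)$ is a regular conic bundle over $T$, with discriminant $D$ and generic fiber $C$.

\medskip
\emph{Step 3. The split components.} Call a component $E$ of $D$ \emph{split} if the fiber of $W$ over its generic point $\eta$ is reducible. We claim that a split component meets no other component of $D$.

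By symmetry we may assume $E\subset D_1$. By Step 1, $E$ meets no other component of $D_1$. Let $t\in E$, take the equation \eqref{eq_diagonal} at $t$, and denote reduction modulo $f_1$ by a bar. The fiber over $\eta$ is $\bar f_2x_2^2+\bar f_3x_3^2=0$, with $\bar f_2,\bar f_3\neq0$. Since it is reducible, $-\bar f_3/\bar f_2$ is a square in $\kappa(\eta)$, the fraction field of $\cO_{E,t}$. If $t$ belonged to $D_2\cup D_3$, then one of $\bar f_2,\bar f_3$ would be a unit and the other a regular parameter of the regular local ring $\cO_{E,t}$. Their ratio would have order $\pm1$ along the prime divisor defined by that parameter, which is impossible. This proves the claim.

\medskip
\emph{Step 4. Removing the split components.} For each split component $E$, with generic point $\eta$, choose one of the two lines in the fiber $W_\eta$. It corresponds to a plane $L_E\subset\cE\otimes\kappa(\eta)$. Let $\cE'\subset\cE$ be the coherent subsheaf of sections whose value at each such $\eta$ in their domain lies in $L_E$. Let $\Sigma$ be the sum of the split components, and put $\cM'=\cM(-\Sigma)$. Away from $\Sigma$ we have $(\cE',\cM')=(\cE,\cM)$.

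Let $t$ be a point of a split component $E$, say $E\subset D_1$, and keep the notation of Step 3. By that step, no other component of $D$ passes through $t$, so $f_2$ and $f_3$ are units. The plane $L_E$ has an equation $x_2=\bar hx_3$ with $\bar h\in\kappa(\eta)$ and $\bar h^2=-\bar f_3/\bar f_2$. Since $\cO_{E,t}$ is integrally closed, it contains $\bar h$. Choose a lift $h\in\cO_{T,t}$. Then
\[
f_2h^2+f_3=f_1r\qquad\text{for some } r\in\cO_{T,t}.
\]
The submodule $\cE'_t\subset\cE_t$ is given by the condition $x_2-hx_3\in(f_1)$. It is therefore free, with coordinates $x_1,y,x_3$, where $x_2=hx_3+f_1y$. We have $\cM'_t=f_1\cM_t$ and
\begin{equation}\label{eq_substitution}
f_1^{-1}F(x_1,\,hx_3+f_1y,\,x_3)=x_1^2+f_1f_2\,y^2+2f_2h\,yx_3+r\,x_3^2.
\end{equation}
Thus $\cE'$ is locally free and $q(\cE')\subset\cM'$, and \eqref{eq_substitution} is the local equation at $t$ of
\[
\widetilde\pi\colon\widetilde V:=W(\cE',\cM')\to T.
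\]
The determinant of \eqref{eq_substitution} is $f_1f_2r-f_2^2h^2=f_2f_3$, a unit. So $\widetilde\pi$ is smooth over a neighborhood of $\Sigma$, and it agrees with $W\to T$ over $T\setminus\Sigma$. It is therefore a regular conic bundle, whose discriminant is the simple normal crossing divisor $\Delta=D-\Sigma$.

\medskip
It remains to read off the assertions of the theorem. The morphism $\widetilde\pi$ is smooth away from $\Delta$, and at points of $\Delta$ it has the equation \eqref{eq_diagonal}. At the generic point of a component of $\Delta$ this form has rank $2$, and the conic is irreducible because the component is not split. The singular locus of $\Delta$ is the disjoint union of the regular schemes $D_i\cap D_j$ with $i<j$. There the form has rank $1$, so the fibers are double lines.

Let $Z$ be either a prime divisor of $T$ or $T$ itself. Then $\widetilde\pi^{-1}(Z)\to Z$ is flat, so every irreducible component of $\widetilde\pi^{-1}(Z)$ dominates $Z$. Its generic fiber is irreducible, hence so is $\widetilde\pi^{-1}(Z)$. Thus $\widetilde\pi$ is standard and $\widetilde V$ is integral. Both $\widetilde V$ and $V$ have generic fiber $C$ over $S$, and this identification defines $\rho_V$.

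Finally, $\widetilde S$ and $\widetilde V$ are regular, integral and projective over $S$. If $S$ is projective over a perfect field, they are therefore smooth projective varieties.
\end{proof}

\begin{remark}
The construction depends on the chosen diagonalization, and it may blow up points of $S$ over which $\pi$ is smooth. Like the theorem of \cite{Oesinghaus}, Theorem \ref{thm_main} makes no assertion about the locus where $\rho_S$ is an isomorphism.
\end{remark}

\end{document}
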